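\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\shift}{\operatorname{shift}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\perdim}{\operatorname{perdim}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\spann}{\operatorname{span}}

\begin{document}

\title{Preservation of Periods \& Jaworski-type Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutman extended Jaworski's theorem by showing that a finite dimensional
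system with $\perdim(X,T)<\frac d2$ embeds in
$(([0,1]^d)^{\Z},\shift)$. We give a short proof. A generic orbit map
preserves periods, because a proper divisor of $p$ is at most $\frac p2$,
and once this is known the Menger--N\"obeling argument on a single tower
suffices. The same proof immerses the periodic points of an infinite
dimensional system. We also construct markers for aperiodic finite
dimensional systems by induction on the dimension, and deduce Gutman's
embedding theorem for their extensions, with $\mdim(X,T)<\frac d{10}$ in
place of $\mdim(X,T)<\frac d{16}$.
\end{abstract}

\keywords{Jaworski's theorem, periodic dimension, cubical shift, markers,
mean dimension.}

\maketitle

\section{Introduction}

Jaworski (1974) proved that an aperiodic homeomorphism of a finite
dimensional compact metric space embeds in the shift on $[0,1]^{\Z}$.
Periodic points are an obstruction to such a statement, since the points of
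period $m$ in $([0,1]^d)^{\Z}$ lie in a cube of dimension $md$. The main
theorem of Gutman \cite[Theorem 8.1]{Gut15} says that a finite dimensional
system embeds in $(([0,1]^d)^{\Z},\shift)$ provided that, for every $m$,
its points of period at most $m$ form a set of dimension less than
$\frac{md}2$. Our purpose is to give a simpler proof of this theorem.

One looks for a function $f:X\to[0,1]^d$ whose values along orbits
distinguish any two points $x,y$. This is easy when $f$ can be perturbed
independently along the two orbits. The labor in earlier proofs comes from
the other pairs: $x$ and $y$ may lie on one orbit, so that the same unknowns
occur on both sides of an equation, or they may have different periods. We
dispose of all these pairs through a statement about \emph{one} point: for
generic $f$, the sequence $(f(T^kx))_{k\in\Z}$ has the same period as $x$.
Indeed, a period which drops must drop by a factor of at least two. This
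imposes at least $\frac{pd}2$ linear conditions on a point of period $p$,
and the hypothesis is exactly what is needed to avoid them. Only points of
equal period on different orbits remain, and these are the easy pairs.

The complete proof consists of Theorem \ref{thm:main}, Proposition
\ref{prop:tower} and Lemma \ref{lem:gp}. It uses the definition of covering
dimension, partitions of unity, and the theorems of Tietze and Baire. It
gives at the same time the immersion theorem for periodic points
\cite[Theorem 4.1]{Gut15}.

The article \cite{Gut15} goes on to treat systems which merely have an
aperiodic finite dimensional factor. In a second part, not needed for the
main theorem, we give short proofs of those results too: the existence of
markers \cite[Theorem 6.1]{Gut15} and the embedding of extensions of small
mean dimension \cite[Theorem 9.1]{Gut15}.

\section{Preliminaries}

\subsection{Dimension}\label{sub:dim}

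Covers are finite and open. The order $\ord(\alpha)$ of a cover $\alpha$ is
one less than the largest number of its members having a common point. Let
$D(\alpha)$ be the least order of a cover refining $\alpha$. For a compact
metric space $K$ one sets $\dim K=\sup_\alpha D(\alpha)$, with
$\dim\emptyset=-1$. Passing to a closed subset does not increase the
dimension. In Section \ref{sec:marker} only, we need two textbook facts
about a compact metric space $K$ (see \cite{HW41}):
\begin{enumerate}
\item[(D1)] If $0\le\dim K=n<\infty$, then the open sets $V$ with
$\dim\partial V<n$ form a base.
\item[(D2)] If $K$ is a countable union of closed sets of dimension less
than $n$, then $\dim K<n$.
\end{enumerate}

\subsection{Periodic Dimension and Mean Dimension}

A \emph{system} $(X,T)$ is a compact metric space with a homeomorphism. Let
$P_m$ be the closed set of points of period at most $m$, and let
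$P=\bigcup_mP_m$. The system is \emph{aperiodic} if $P=\emptyset$. The
inequality $\perdim(X,T)<\frac d2$ means that
\[
2\dim P_m<md\qquad\text{for all }m\in\N=\{1,2,\dots\}.
\]
With $\alpha^n=\bigvee_{k=0}^{n-1}T^{-k}\alpha$, the mean dimension is
$\mdim(X,T)=\sup_\alpha\lim_nD(\alpha^n)/n$.

\subsection{Earlier Proofs and Related Theorems}

The proof of the main theorem in \cite{Gut15} treats four kinds of pairs in
four propositions. These rest on three general position lemmas, one of which
requires an induction on determinants with repeated symbolic entries.
Gutman, Qiao and Szab\'o \cite{GQS18}, completing \cite{Gut16}, show that
$2\dim X+1$ consecutive values of $f$ suffice; they distinguish nine cases.
Gutman, Levin and Meyerovitch \cite{GLM} allow an arbitrary acting group.
They stratify the pairs $(x,y)$ by the pattern of coincidences among
finitely many translates of $x$ and $y$. Our perturbations never encounter
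such a coincidence. We do not recover the sharp observation windows of these
papers, but the argument does extend to group actions (Remark
\ref{rem:groups}).

The main theorem is the finite dimensional case of a conjecture of
Lindenstrauss and Tsukamoto \cite{LT14}, which Dranishnikov and Levin
\cite{DL25} disproved in general. Shi \cite{Shi26} has shown that a system
embeds in $(([0,1]^d)^{\Z},\shift)$ whenever its dynamical dimension, in the
sense of Meyerovitch \cite{Mey26}, is less than $\frac d2$. That proof uses
invariant measures, generic band matrices and Hall's theorem, and to apply
it here one must also estimate the dynamical dimension. For systems with
markers, Gutman, Qiao and Tsukamoto \cite{GQT19} reached the optimal
condition $\mdim(X,T)<\frac d2$ by signal analysis. Thus the interest of
Theorem \ref{thm:ext} lies in its proof and not in its constant.

\subsection{Sources of the Ideas}

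Lemma \ref{lem:gp} is the classical general position argument behind the
Menger--N\"obeling theorem \cite[Chapter V]{HW41}, transferred to a tower as
in \cite{J74,Gut15}. Avoidance of a subspace of periodic vectors occurs in
\cite[Proposition 8.3]{Gut15}, where it separates aperiodic points from
points of small period. Maps which preserve stabilizers are the
\emph{isovariant} maps of the theory of transformation groups \cite{P60}.
Our contribution to the main theorem is the observation that the hypothesis
makes isovariance generic by a one-point dimension count, and that proving
this first removes the difficult pairs. The sources for Sections
\ref{sec:marker} and \ref{sec:ext} are given there.

\subsection{The Baire Category Framework}

The space $C(X,[0,1]^d)$ is complete in the supremum metric. A property
holds for \emph{generic} $f$ if it holds on a countable intersection of open
dense subsets. By Baire's theorem, countably many generic properties hold
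simultaneously for a dense set of $f$. Every $f$ defines a continuous
equivariant \emph{orbit map}
\[
I_f:(X,T)\to(([0,1]^d)^{\Z},\shift),\qquad I_f(x)=(f(T^kx))_{k\in\Z}.
\]
Since $X$ is compact, $I_f$ is an embedding as soon as it is injective.

\subsection{Overview}

After fixing notation in Section \ref{sec:notation}, we prove the main
theorem in Section \ref{sec:main}. Section \ref{sec:marker} constructs
markers and Section \ref{sec:ext} treats extensions. The one perturbation
lemma of the article is proved in the Appendix.

\section{Notation}\label{sec:notation}

The metric of $X$ is $\rho$, and Euclidean spaces carry the maximum norm.
The cardinality of the orbit of $x$ is denoted by
$\per(x)\in\N\cup\{\infty\}$. For $f:X\to[0,1]^d$ put
\[
f^{[m]}(x)=\big(f(x),f(Tx),\dots,f(T^{m-1}x)\big)\in[0,1]^{md}.
\]
A set $A\subset X$ is \textbf{$m$-spaced} if $A,TA,\dots,T^{m-1}A$ are
pairwise disjoint. By compactness, a closed $m$-spaced set has an open
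neighborhood whose closure is $m$-spaced.

\section{The finite dimensional Jaworski-type theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $d\in\N$ and assume $\perdim(X,T)<\frac d2$. If $X$ is finite
dimensional, then $I_f$ is an embedding for generic $f\in C(X,[0,1]^d)$. For
arbitrary $X$, the restriction of $I_f$ to $P$ is injective for generic $f$.
\end{thm}

We deduce this from a statement about towers of one fixed height.

\begin{prop}\label{prop:tower}
Let $m\in\N$ and let $K\subset X$ be closed with $2\dim K<md$. For generic
$f\in C(X,[0,1]^d)$ the following hold whenever $\{x,y\}\subset K$ is
$m$-spaced, the case $x=y$ included:
\begin{enumerate}
\item[(a)] More than $\frac m2$ different vectors occur among
$f(x),\dots,f(T^{m-1}x)$.
\item[(b)] If $x\ne y$, then $f^{[m]}(x)\ne f^{[m]}(y)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} using Proposition
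\ref{prop:tower}]
Let $Y=X$ if $\dim X<\infty$, and $Y=P$ otherwise. Let $K_m=X$ if
$2\dim X<md$, and $K_m=P_m$ otherwise. Then $2\dim K_m<md$ for every $m$. A
point of finite period $p$ lies in $K_p$, and an aperiodic point of $Y$ lies
in $K_m$ for all large $m$. A generic $f$ satisfies (a) and (b) for all the
pairs $(m,K_m)$. We show that $I_f$ is then injective on $Y$.

\emph{Step 1: $\per(I_f(x))=\per(x)$ for $x\in Y$.}
Write $p=\per(x)$ and $q=\per(I_f(x))\le p$, and suppose $q<p$. If $p$ is
finite, take $m=p$; as $q$ divides $p$, we have $m\ge2q$. If $p=\infty$,
take $m\ge2q$ with $x\in K_m$. Now $\{x\}\subset K_m$ is $m$-spaced, while
$I_f(x)$ has at most $q\le\frac m2$ different entries. This contradicts (a).

\emph{Step 2: injectivity.}
Let $x,y\in Y$ with $I_f(x)=I_f(y)$. If $y=T^kx$, then $\shift^k$ fixes
$I_f(x)$, so $T^k$ fixes $x$ by Step 1, and $y=x$. Suppose instead that $x$
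and $y$ lie on different orbits. By Step 1 they have the same period $p$.
Take $m=p$ if $p$ is finite, and $m$ large otherwise. Then
$\{x,y\}\subset K_m$ is $m$-spaced, and (b) gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
Let $E\subset(\R^d)^m$ be the set of $m$-tuples with at most $\frac m2$
different entries. It is a finite union of linear subspaces of dimension at
most $\frac{md}2$, one for each partition of the $m$ indices into at most
$\frac m2$ classes. For a nonempty closed $m$-spaced set $A\subset K$ and
$\epsilon>0$, let $\mathcal D(A,\epsilon)$ consist of the $f$ such that
\[
f^{[m]}(A)\cap E=\emptyset,\qquad
f^{[m]}(x)\ne f^{[m]}(y)\ \text{ for all }x,y\in A\text{ with }
\rho(x,y)\ge\epsilon .
\]
This set is open by compactness. To see that it is dense, take
$\tilde f\in C(X,[0,1]^d)$ and $\delta>0$. As $2\dim A<md$, there is a cover
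$\beta$ of $A$ with $2\ord(\beta)<md$ whose members satisfy
$\diam U<\epsilon$ and $\diam\tilde f^{[m]}(U)<\delta$. Lemma \ref{lem:gp}
gives $f\in\mathcal D(A,\epsilon)$ with $\|f-\tilde f\|_\infty\le2\delta$.

Fix a countable base of $X$ closed under finite unions. Let $\mathcal A$
consist of those sets $\overline O\cap K$, with $O$ in the base, which are
nonempty and $m$-spaced. Every $m$-spaced set $\{x,y\}\subset K$ lies in a
member of $\mathcal A$. Hence (a) and (b) hold for every $f$ in
$\bigcap_{A\in\mathcal A}\bigcap_{j\in\N}\mathcal D(A,\frac1j)$.
\end{proof}

\begin{rem}\label{rem:groups}
The same two steps prove \cite[Theorem 1.1]{GLM} for a countable group $G$,
the case to which that theorem is reduced in \cite{GLM}. Here
$\dim X<\infty$, $P_m=\{x:|Gx|\le m\}$ satisfies $2\dim P_m<md$, and
$I_f(x)=(f(gx))_{g\in G}$. Proposition \ref{prop:tower} and Lemma
\ref{lem:gp} hold verbatim with any tuple $g_1,\dots,g_m\in G$ in place of
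$T^0,\dots,T^{m-1}$. Let $H\subset H'$ be the stabilizers of $x$ and
$I_f(x)$. By (a), $[G:H']>\frac m2$ for every finite $m\le[G:H]$. So either
$H=H'$ has finite index, or both indices are infinite. Now suppose $x\ne y$
and $I_f(x)=I_f(y)$. In the first case $x$ and $y$ have the same stabilizer
and different orbits, and (b) fails for a tuple of coset representatives. In
the second case both orbits are infinite. One can then choose
$g_1,g_2,\dots$ successively with the sets $g_i\{x,y\}$ pairwise disjoint,
since finitely many cosets of subgroups of infinite index never cover a
group \cite{N54}. For large $m$ this again contradicts (b).
\end{rem}

\section{Markers for aperiodic finite dimensional systems}\label{sec:marker}

\begin{defn}
An \textbf{$N$-marker} of a system $(Z,S)$ is a closed $N$-spaced set,
finitely many iterates of which cover $Z$.
\end{defn}

An open $N$-spaced set $W$ which meets every orbit contains an $N$-marker.
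Indeed, the sets $S^kO$ with $O$ open and $\overline O\subset W$ cover $Z$;
pass to a finite subcover and take the union of the corresponding sets
$\overline O$. Conversely, a small open neighborhood of an $N$-marker is
$N$-spaced. So it is immaterial whether markers are taken open or closed.

\begin{thm}\label{thm:marker}
An aperiodic finite dimensional system $(Z,S)$ has an $N$-marker for every
$N\in\N$.
\end{thm}

The proof combines a priority rule, as in Krieger's marker lemma \cite{K82},
with the device of moving a piece along its orbit, as in
\cite{BC04,Gut15}. Induction on the dimension replaces the result on
boundaries in general position which \cite{Gut15} takes from \cite{L95}.

\begin{proof}
We use induction on $n=\dim Z$, the case $Z=\emptyset$ being trivial. By
aperiodicity and (D1), $Z$ is covered by $4N$-spaced open sets
$V_1,\dots,V_s$ with $\dim\partial V_i<n$. The open set
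\[
V=\bigcup_{i=1}^s\Big(V_i\setminus\bigcup_{j<i}\ \bigcup_{|k|<4N}
S^k\overline{V_j}\Big)
\]
is $4N$-spaced by construction. An orbit which avoids every $\partial V_j$
meets $V$: if $i$ is the least index such that it meets $V_i$, then it
avoids $\overline{V_j}$ for all $j<i$. Therefore the closed invariant set
$Z'=Z\setminus\bigcup_{k\in\Z}S^kV$ lies in
$\bigcup_{j,k}S^k\partial V_j$, and $\dim Z'<n$ by (D2).

By induction $Z'$ has a $4N$-marker. Let $U$ be an open neighborhood of it
in $Z$ whose closure is $4N$-spaced, and put
\[
C=\bigcup_{|k|<N}S^k\overline U,\qquad
W=U\cup\big((V\cup S^{2N}V)\setminus C\big).
\]
The set $W$ is open. It is $N$-spaced, because $U$ and $V\cup S^{2N}V$ are
$N$-spaced and $C$ has been removed from the latter. Every orbit in $Z'$
meets $U$. Every other orbit contains a point $v\in V$. The points $v$ and
$S^{2N}v$ cannot both lie in $C$, as the orbit would then visit
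$\overline U$ at two different times less than $4N$ apart. So one of them
lies in $W$. Thus $W$ meets every orbit and contains an $N$-marker.
\end{proof}

\section{The infinite dimensional Jaworski-type theorem}\label{sec:ext}

\begin{thm}\label{thm:ext}
Let $d\in\N$ and let $\pi:(X,T)\to(Z,S)$ be an extension of an aperiodic
finite dimensional system, with $\mdim(X,T)<\frac d{10}$. Then
$I_f\times\pi$ is injective for generic $f\in C(X,[0,1]^d)$, and $(X,T)$
embeds in $(([0,1]^{d+1})^{\Z},\shift)$.
\end{thm}

We perturb over a tower in the factor, as in \cite{GT14} and
\cite[Theorem 2]{GQS18}. Here a single tower is enough.

\begin{proof}
For $\epsilon>0$ let $\mathcal D_\epsilon$ consist of the $f$ such that
$I_f(x)\ne I_f(y)$ whenever $\pi(x)=\pi(y)$ and $\rho(x,y)\ge\epsilon$.
These pairs form a compact set and $(f,x)\mapsto I_f(x)$ is continuous, so
$\mathcal D_\epsilon$ is open. We show that it is dense.

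Given $\tilde f$ and $\delta>0$, choose a cover $\alpha$ of $X$ whose
members satisfy $\diam U<\epsilon$ and $\diam\tilde f(U)<\delta$. Since
$\lim_ND(\alpha^{5N+1})/N\le5\mdim(X,T)<\frac d2$, there are $N$ and a cover
$\beta$ refining $\alpha^{5N+1}$ with $2\ord(\beta)<Nd$. Take $B\subset Z$
from Proposition \ref{prop:five} below. The set $A=\pi^{-1}(B)$ is closed
and $N$-spaced. Apply Lemma \ref{lem:gp} to the restriction of $\beta$ to
$A$, with $m=N$ and $E=\emptyset$, to obtain $f$ with
$\|f-\tilde f\|_\infty\le2\delta$.

Suppose $\pi(x)=\pi(y)$ and $I_f(x)=I_f(y)$. For some $0\le k\le5N$, both
$T^{-k}x$ and $T^{-k}y$ lie in $A$. They have the same image under
$f^{[N]}$, so they share a member of $\beta$. Hence $x$ and $y$ share a
member of $\alpha$, and $\rho(x,y)<\epsilon$. Thus
$f\in\mathcal D_\epsilon$.

For $f\in\bigcap_j\mathcal D_{1/j}$ the map $I_f\times\pi$ is injective.
Theorem \ref{thm:main} gives $g\in C(Z,[0,1])$ with $I_g$ injective. The
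orbit map of $(f,g\circ\pi):X\to[0,1]^{d+1}$ is then an embedding.
\end{proof}

It remains to find markers whose gaps are at most a fixed multiple of $N$.
These are controlled markers in the terminology of Szab\'o \cite{Sz15}.

\begin{prop}\label{prop:five}
Let $(Z,S)$ be aperiodic and finite dimensional. For every $N\in\N$ there is
a closed $N$-spaced set $B$ with $Z=\bigcup_{k=0}^{5N}S^kB$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:marker} there is a $6N$-marker $F$, say with
$Z=\bigcup_{k=0}^qS^kF$. Let $W\supset F$ be open and $6N$-spaced, and let
$u:Z\to[0,1]$ be continuous, equal to $0$ on $F$ and to $1$ off $W$.
Following Lindenstrauss \cite[Lemma 3.3]{L99}, define
\[
h(z)=\sum_{k\ge0}u(z)\,u(S^{-1}z)\cdots u(S^{-k}z).
\]
The terms with $k\ge q$ vanish, so $h$ is continuous. From
$h(Sz)=u(Sz)(1+h(z))$ we get
\begin{equation}\label{eq:level}
h(Sz)=h(z)+1\qquad\text{if }Sz\notin W.
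\end{equation}

Let $\Lambda=[0,\frac12]+(N+\frac12)\Z\subset\R$. Two points of $\Lambda$
differ by at most $\frac12$ or by at least $N$. By \eqref{eq:level}, the
closed set
\[
B=\{z\in Z:\ h(z)\in\Lambda,\ \ S^kz\notin W\text{ for }0<k<N\}
\]
is therefore $N$-spaced. Moreover $\Lambda$ contains
$[0,\frac12]\cup[N+\frac12,N+1]$, so it meets every coset of $\Z$, and it is
invariant under translation by $2N+1$. Hence for every $t\in\R$ there is an
integer $0\le j\le2N$ with $t+j\in\Lambda$.

Let $z\in Z$. At most one of $z,Sz,\dots,S^{6N-1}z$ lies in $W$. So for
$w=z$ or for $w=S^{3N}z$, none of $w,Sw,\dots,S^{3N-1}w$ lies in $W$. Choose
$0\le j\le2N$ with $h(w)+j\in\Lambda$. By \eqref{eq:level}, $S^jw\in B$.
This shows $Z=\bigcup_{k=0}^{5N}S^{-k}B$, and applying $S^{5N}$ completes
the proof.
\end{proof}

\appendix
\section{General position on a tower}

\begin{lem}\label{lem:gp}
Let $A\subset X$ be nonempty, closed and $m$-spaced, let
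$\tilde f\in C(X,[0,1]^d)$ and let $\delta>0$. Let $\beta$ be a cover of $A$
with $2\ord(\beta)<md$ and $\diam\tilde f^{[m]}(U)<\delta$ for all
$U\in\beta$. Let $E\subset\R^{md}$ be a finite, possibly empty, union of
linear subspaces of dimension at most $\frac{md}2$. Then there is
$f\in C(X,[0,1]^d)$ with $\|f-\tilde f\|_\infty\le2\delta$ such that:
\begin{enumerate}
\item $f^{[m]}(A)\cap E=\emptyset$.
\item If $x,y\in A$ and $f^{[m]}(x)=f^{[m]}(y)$, then some member of $\beta$
contains both $x$ and $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r=md$ and $n=\ord(\beta)$. Let $U_1,\dots,U_s$ be the nonempty members
of $\beta$, pick $a_i\in U_i$, and let $(\psi_i)$ be a subordinate partition
of unity on $A$. Choose $v_1,\dots,v_s\in[0,1]^r$ one after another, with
$\|v_i-\tilde f^{[m]}(a_i)\|_\infty<\delta$ and with $v_i$ outside the
following sets:
\begin{enumerate}
\item[(i)] $L+\spann(J)$, where $L$ is one of the subspaces forming $E$ and
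$J$ is a set of at most $n$ of the earlier vectors;
\item[(ii)] the affine hull of any set of at most $2n+1$ of the earlier
vectors.
\end{enumerate}
This is possible because these are finitely many affine subspaces, of
dimension at most $\frac r2+n<r$ in (i) and at most $2n<r$ in (ii). Define
\[
F:A\to[0,1]^r,\qquad F(x)=\sum_i\psi_i(x)v_i.
\]
Then $\|F(x)-\tilde f^{[m]}(x)\|_\infty<2\delta$ for $x\in A$, and at most
$n+1$ of the numbers $\psi_i(x)$ are nonzero.

If $F(x)\in L$, then solving for the last $v_i$ with $\psi_i(x)\ne0$
contradicts (i). So $F(A)\cap E=\emptyset$. If $F(x)=F(y)$, then
$\sum_i(\psi_i(x)-\psi_i(y))v_i=0$. The coefficients sum to zero and at most
$2n+2$ of them are nonzero. Unless all of them vanish, solving for the last
$v_i$ with a nonzero coefficient contradicts (ii). So $\psi_i(x)=\psi_i(y)$
for all $i$, and $x,y$ lie in a common $U_i$.

It remains to find $f$ with $f^{[m]}=F$ on $A$. Write
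$F=(F_0,\dots,F_{m-1})$ with $F_k:A\to[0,1]^d$. The formula
\[
g(T^kx)=F_k(x)-\tilde f(T^kx)\qquad(x\in A,\ 0\le k<m)
\]
defines a continuous map on the union of the disjoint closed sets
$A,\dots,T^{m-1}A$. Extend it by Tietze's theorem to
$g:X\to[-2\delta,2\delta]^d$, and let $f$ be $\tilde f+g$ with each
coordinate truncated to $[0,1]$. The truncation changes nothing on the sets
$T^kA$, $0\le k<m$, and does not increase the distance to $\tilde f$.
\end{proof}

\end{document}
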